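\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Ordered random walks with heavy tails: a short proof]
{Ordered random walks with heavy tails:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
{\bf Abstract.}
Denisov and Wachtel (2012) found the asymptotics of the probability that $k$
independent random walks, whose increments have tail index $\alpha\in(k-2,k-1)$,
keep their order for a long time. This note gives a short proof of their theorem.
It rests on a one-step inequality for an explicit perturbation of the Vandermonde
determinant. This inequality yields both the finiteness of the limiting
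superharmonic function and a sharp bound for paths without big jumps.
The theorem then follows by dominated convergence.
\\[0.4cm]
{\bf Key words:} Weyl chamber, exit time, Lyapunov function, superharmonic
function, one big jump\\
{\bf AMS Subject Classification:} Primary 60G50; Secondary 60G40, 60F17
}

\section{Main result and discussion}

\subsection{Introduction}
Independent random walks with $k-1$ finite moments behave like Brownian motions:
$k$ of them keep their order up to time $n$ with probability of order
$n^{-k(k-1)/4}$. This was shown by Denisov and Wachtel \cite{DW10}, following
Eichelsbacher and K\"onig \cite{EK08}, who needed more moments. With heavier tails
it is cheaper for one of the two outer walks to jump far away from the others, and
the exponent changes. The exact asymptotics in this regime is the main theorem of
\cite{DW12}. The purpose of this note is to prove that theorem in a simpler way.

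Let $k\ge4$, let $\{X_j(i)\}$ be independent copies of a random variable $X$, and put
$$
S(n)=(S_1(n),\ldots,S_k(n)),\qquad S_j(n)=X_j(1)+\cdots+X_j(n).
$$
For $x$ in the Weyl chamber $W=\{x\in\mathbb R^k:x_1<\cdots<x_k\}$ set
$$
\tau_x=\min\{n\ge1:x+S(n)\notin W\}.
$$
We assume that, for some $\alpha\in(k-2,k-1)$ and $p,q\ge0$ with $p+q>0$,
\begin{equation}\label{tails}
t^\alpha\pr(X>t)\to p,\qquad t^\alpha\pr(X<-t)\to q\qquad\text{as }t\to\infty.
\end{equation}
Since $\alpha>2$, we may normalise so that $\E X=0$ and $\E X^2=1$.

For a vector $y$ of any dimension write $\|y\|=\max_i|y_i|$ and
$$
d(y)=\min_i(y_{i+1}-y_i),\quad
\Delta(y)=\prod_{i<j}(y_j-y_i),\quad
\Delta_1(y)=\prod_{i<j}(1+|y_j-y_i|).
$$
Deleting the $i$-th coordinate of $y$ gives the vector $y^{(i)}$. Constants $C$
depend only on $k$ and the law of $X$; constants $C(x)$ may also depend on $x$.

\subsection{Tail distribution of $\tau_x$}
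The answer is expressed in terms of a system of $k-1$ walks. Let $S'$, $W'$ and
$\tau'_y$ be the analogues of $S$, $W$ and $\tau_x$ for this system, and put
$$
m=\frac{(k-1)(k-2)}2,\qquad Z_n(t)=\frac{y+S'([nt])}{\sqrt n},\quad t\in[0,1].
$$
As $X$ has a finite moment of order greater than $k-2$, the results of
\cite[Theorems 1 and 3, Proposition 4]{DW10} apply to $S'$. They state the
following, for $y\in W'$.
\begin{itemize}
\item[(V1)] The function $V(y)=\Delta(y)-\E\Delta(y+S'(\tau'_y))$ satisfies
$0<V\le C\Delta_1$ and $\E[V(y+S'(1)),\tau'_y>1]=V(y)$. Also,
$V(y)\sim\Delta(y)$ as $d(y)\to\infty$.
\item[(V2)] $\pr(\tau'_y>n)\sim\varkappa V(y)n^{-m/2}$ with a constant
$\varkappa>0$, and the law of $Z_n(1)$ given $\{\tau'_y>n\}$ converges weakly to a
probability measure $\mu$ on $W'$.
\item[(V3)] Under the Doob transform of the killed walk by $V$, the process $Z_n$
converges weakly to the Dyson Brownian motion $D=(D_1,\ldots,D_{k-1})$ started at
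zero.
\end{itemize}
These facts are also used in \cite{DW12}. They are the only results on ordered
walks that we take without proof. For $x\in W$ define
$$
v(x)=pV(x^{(k)})+qV(x^{(1)}),\qquad
U(x)=\sum_{l=0}^\infty\E[v(x+S(l)),\tau_x>l].
$$

\begin{theorem}[Denisov and Wachtel {\cite[Theorem 1]{DW12}}]\label{T1}
Let \eqref{tails} hold. Then, for every $x\in W$,
$$
0<U(x)<\infty,\qquad \E[U(x+S(1)),\tau_x>1]<U(x),
$$
and
\begin{equation}\label{main}
\pr(\tau_x>n)\sim\theta\,U(x)\,n^{-\alpha/2-(k-1)(k-2)/4}
\qquad\text{as }n\to\infty,
\end{equation}
where $\theta\in(0,\infty)$ depends only on $k$ and $\alpha$.
\end{theorem}

The proof gives
\begin{equation}\label{theta}
\theta=\E\left[\frac{M^{-\alpha}}{\Delta(D(1))}\right],\qquad
M=\max_{0\le t\le1}\bigl(D_{k-1}(t)-B(t)\bigr),
\end{equation}
with a standard Brownian motion $B$ independent of $D$. For increments of
variance $\sigma^2$, scaling replaces $\theta$ by $\sigma^{-\alpha-m}\theta$.

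\subsection{Some remarks on the method and on earlier work}
As in \cite{DW12}, we cut the path at its first jump larger than $a\sqrt n$, and
let $a\to0$ at the end. There are two difficulties: one must show that $U$ is
finite, and that paths with no such jump contribute little. The proof in
\cite{DW12}, which is the only one we know of, treats them separately. For each it
waits until the walks are $n^{1/2-\eps}$ apart, distinguishes several patterns of
intermediate jumps, applies Fuk--Nagaev inequalities and a strong coupling with
Brownian motion, and iterates over time scales.

Here both difficulties are resolved by Taylor's formula for the functions
\begin{equation}\label{h}
h_s(y)=\frac{\Delta(y)}{\rho(y)^s}\Bigl(1+\sum_{i<j}(y_j-y_i)^{-\eps}\Bigr),
\qquad \rho(y)=\Bigl(\sum_{i<j}(y_j-y_i)^2\Bigr)^{1/2}.
\end{equation}
The sum over pairs creates a negative drift which absorbs the Taylor error. For
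$s=1-\eps$ the factor $\rho^{-s}$ makes $h_s$ integrable, and we get $U<\infty$.
For $s=0$ we get the bound for paths without big jumps. Apart from what is
contained in (V1)--(V3), no coupling or large deviation estimate is needed.

Making a supermartingale out of a Brownian superharmonic function on a shifted cone
is a known technique, see McConnell \cite{McC84} and Varopoulos \cite{Var99}.
Closest to our argument are Denisov and Wachtel \cite{DW24} and, for Weyl chambers,
Denisov, FitzGerald and Zhang \cite{DFZ25}. From them we take the idea of adding a
lower order correction to the harmonic function and deducing a tail bound of the
right order. Their correction is a Green potential, which has to be estimated, and
their moment assumptions exclude \eqref{tails}. A different explicit superharmonic
function, for light-tailed walks in continuous time, is given in \cite{DFW24}.
What we add is the family \eqref{h} and its use when $\E|X|^{k-1}=\infty$. The
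functional limit theorem of \cite{DW12} is not discussed here.

\section{Finiteness of the superharmonic function}
Let $T_N=\min\{l\ge1:\max_i|X_i(l)|>N\}$. For $y\in W$ put
$$
w(y)=\frac{\Delta(y)}{\rho(y)\,d(y)^2},\qquad y^*=y+L(1,2,\ldots,k),
$$
where $L\ge1$ will be fixed in the following proposition.

\begin{proposition}\label{P}
One can choose $L$ so that, for every $x\in W$,
\begin{equation}\label{P.1}
G(x):=\sum_{l=0}^\infty\E[w(x^*+S(l)),\tau_x>l]<\infty
\end{equation}
and, for all $n\ge0$ and $N\ge1$,
\begin{equation}\label{P.2}
\E[\Delta(x+S(n)),\tau_x>n,T_N>n]\le C(x)N^{k-1-\alpha}.
\end{equation}
\end{proposition}

Let us first see why this makes $U$ finite. The seminorm $\rho$ equals $\sqrt k$
times the Euclidean distance to the line spanned by $\mathbf 1=(1,\ldots,1)$.
Hence $\rho(z)\le k\|z\|$, and taking $z=y-y_i\mathbf 1$ gives
\begin{equation}\label{far}
\max_j|y_j-y_i|\ge\rho(y)/k\qquad\text{for every }i.
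\end{equation}
Since $k-2\ge2$ and $d(y^*)\ge1$, we obtain, for all $y\in W$ and all $i$,
\begin{equation}\label{minor}
\Delta_1(y^{(i)})\le\frac{\Delta(y^*)}{\prod_{j\ne i}|y^*_j-y^*_i|}
\le k\,w(y^*).
\end{equation}
Thus $v(y)\le Cw(y^*)$ by (V1), and $U(x)\le CG(x)$.

The proposition is a consequence of two lemmas. In \eqref{h} we fix $\eps>0$ with
$$
k-2+2\eps<\alpha,\qquad \eps\Bigl(1+\binom k3\Bigr)\le\frac12.
$$
In the rest of this section $\Delta$, $\rho$ and $d$ without an argument are
evaluated at $y$, and $\nabla^2$ denotes the Laplacian.

\begin{lemma}\label{L.lap}
For $s\in[0,1]$ and $y\in W$,
$$
\nabla^2h_s(y)\le-\eps\,\Delta\,\rho^{-s}d^{-2-\eps}.
$$
\end{lemma}

\begin{proof}
Put $g=\sum_{i<j}(y_j-y_i)^{-\eps}$ and $\Sigma=\sum_{i<j}(y_j-y_i)^{-2-\eps}$.
The polynomial $\Delta$ is harmonic, so
$\nabla^2h_0=\Delta\cdot(\nabla^2g+2\nabla\log\Delta\cdot\nabla g)$. Here
$\nabla^2g=2\eps(1+\eps)\Sigma$ and
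$$
\nabla\log\Delta\cdot\nabla g
=-\eps\sum_i\sum_{j\ne i}\sum_{r\ne i}
\frac{|y_i-y_r|^{-\eps}}{(y_i-y_j)(y_i-y_r)}.
$$
In this triple sum the terms with $j=r$ add up to $2\Sigma$. Group the other terms
according to the set $\{i,j,r\}$. If its three points have consecutive gaps $b$
and $c$, then its six terms add up to
$$
\frac{b^{-\eps}+(b+c)^{-\eps}}{b(b+c)}
+\frac{c^{-\eps}+(b+c)^{-\eps}}{c(b+c)}
-\frac{b^{-\eps}+c^{-\eps}}{bc}
=\frac{(b+c)^{1-\eps}-b^{1-\eps}-c^{1-\eps}}{bc(b+c)}.
$$
By concavity, $b^{1-\eps}+c^{1-\eps}\le2^\eps(b+c)^{1-\eps}$. Since
$2^\eps\le1+\eps$, the last fraction is at least $-\eps d^{-2-\eps}$. Using also
$\Sigma\ge d^{-2-\eps}$, we get
$$
\nabla^2h_0\le2\eps\Delta\cdot\Bigl(-(1-\eps)\Sigma+\eps\binom k3d^{-2-\eps}\Bigr)
\le-\eps\,\Delta\, d^{-2-\eps}.
$$

For general $s$,
$$
\nabla^2h_s=\rho^{-s}\nabla^2h_0-2s\rho^{-s-1}\nabla\rho\cdot\nabla h_0
+h_0\nabla^2\rho^{-s}.
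$$
The last term is non-positive, because $|u|^{-s}$ is superharmonic on
$\mathbb R^{k-1}\setminus\{0\}$ for $0\le s\le k-3$. So is the middle term.
Indeed, $\nabla\rho$ is a positive multiple of $y$ plus a multiple of $\mathbf 1$.
We have $\mathbf 1\cdot\nabla h_0=0$, and $y\cdot\nabla h_0\ge0$ since $h_0(ty)$
increases in $t$.
\end{proof}

Let $W_L=\{y\in W:d(y)>L\}$.

\begin{lemma}\label{L.step}
There exist $C_0$ and $L_0\ge1$ such that, for $s\in\{0,1-\eps\}$, $L\ge L_0$,
$N\in(0,\infty]$ and $y\in W_L$,
\begin{multline*}
\E\bigl[h_s(y+S(1)),\,y+S(1)\in W_L,\,\|S(1)\|\le N\bigr]\\
\le h_s(y)-\frac\eps4\,\Delta\,\rho^{-s}d^{-2-\eps}
+C_0\,w(y)\,\E\bigl[|X|^{k-1-s},\,L/4<|X|\le N\bigr].
\end{multline*}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $L\ge1$ or on $N$. Note that
$h_s\le k^2\Delta\,\rho^{-s}$ on $W_L$.

\smallskip
{\bf Small steps.}
The function $h_s$ is a sum of products of powers of the quantities $y_j-y_i$,
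$i<j$, and $\rho$. Each of these quantities is at least $d$, and changes by a
factor between $1/2$ and $3/2$ when $y$ is replaced by $y+z$ with $\|z\|\le d/4$.
Therefore, at such points $y+z$, the partial derivatives of $h_s$ of order $r\le3$
are bounded in modulus by $Ch_s(y)d^{-r}$.

Let $\Pi(z)$ be the second order Taylor polynomial of $z\mapsto h_s(y+z)$ at zero.
Then
\begin{align*}
|h_s(y+z)-\Pi(z)|&\le Ch_s(y)(\|z\|/d)^3&&\text{if }\|z\|\le d/4,\\
|\Pi(z)|&\le Ch_s(y)(\|z\|/d)^2&&\text{if }\|z\|>d/4.
\end{align*}
Both bounds are at most $Ch_s(y)(\|z\|/d)^{2+2\eps}$. Moreover,
$\E|X|^{2+2\eps}<\infty$ and $\E\Pi(S(1))=h_s(y)+\frac12\nabla^2h_s(y)$. So
Lemma~\ref{L.lap} gives
\begin{equation}\label{small}
\E[h_s(y+S(1)),\|S(1)\|\le d/4]
\le h_s(y)-\Bigl(\frac\eps2-Cd^{-\eps}\Bigr)\Delta\,\rho^{-s}d^{-2-\eps}.
\end{equation}

\smallskip
{\bf Large steps.}
Suppose that $y+z\in W_L$ and $\|z\|=|z_i|>d/4$. By \eqref{far} there is $j$ with
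$|y_j-y_i|\ge\rho/k$. The ratio $\Delta(y+z)/\Delta(y)$ is a product over pairs of
indices, whose factors we bound as follows:
\begin{itemize}
\item the pair $\{i,j\}$ gives at most $k\rho(y+z)/\rho$;
\item each of the other $k-2$ pairs containing $i$ gives at most
$1+2|z_i|/d\le6|z_i|/d$;
\item a pair $\{r,r'\}$ not containing $i$ gives at most $(1+|z_r|)(1+|z_{r'}|)$.
\end{itemize}
As $\rho(y+z)^{1-s}\le\rho^{1-s}+k|z_i|^{1-s}$, it follows that
$$
h_s(y+z)\le C\,\frac\Delta\rho\,\bigl(\rho^{1-s}+|z_i|^{1-s}\bigr)
\Bigl(\frac{|z_i|}d\Bigr)^{k-2}\prod_{r\ne i}(1+|z_r|)^{k-2}.
$$
The coordinates of $S(1)$ are independent and have $k-2$ finite moments. Summing
over $i$, we see that the steps with $d/4<\|S(1)\|\le N$ contribute at most
\begin{equation}\label{large}
\frac{C\Delta}{\rho^{s}d^{k-2}}\,\E\bigl[|X|^{k-2},|X|>d/4\bigr]
+\frac{C\Delta}{\rho\,d^{k-2}}\,\E\bigl[|X|^{k-1-s},d/4<|X|\le N\bigr].
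\end{equation}
Now $d^{k-2}\ge d^2$ and $\E|X|^{k-2+2\eps}<\infty$. Hence the first term in
\eqref{large} is at most $C\Delta\,\rho^{-s}d^{-2-2\eps}$, and the coefficient of
the expectation in the second term is at most $Cw(y)$. It remains to add
\eqref{small} and \eqref{large}, and to take $L_0$ so large that
$CL_0^{-\eps}\le\eps/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Fix $L\ge L_0$ with $C_0\E[|X|^{k-2+\eps},|X|>L/4]\le\eps/8$. Put
$Y(l)=x^*+S(l)$, so that $\tau_x$ is the exit time of $Y$ from $W_L$.

First take $s=1-\eps$ and $N=\infty$ in Lemma~\ref{L.step}. Since $\rho\ge d$, we
have $\Delta\,\rho^{-s}d^{-2-\eps}\ge w(y)$. By the Markov property,
$$
\E[h_s(Y(l+1)),\tau_x>l+1]
\le\E[h_s(Y(l)),\tau_x>l]-\frac\eps8\,\E[w(Y(l)),\tau_x>l].
$$
Summation over $l$ yields $G(x)\le8h_{1-\eps}(x^*)/\eps$, which is \eqref{P.1}.

Now take $s=0$ and drop the negative term. The same summation gives
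$$
\E[h_0(Y(n)),\tau_x>n,T_N>n]
\le h_0(x^*)+C_0\,G(x)\,\E[|X|^{k-1},|X|\le N].
$$
The last expectation is at most $CN^{k-1-\alpha}$ by \eqref{tails}, and
$\Delta(y)\le h_0(y^*)$ for $y\in W$. This proves \eqref{P.2}.
\end{proof}

\section{Proof of Theorem \ref{T1}}
The first lemma turns a moment bound into a tail bound. It holds for any number of
walks, and we shall apply it to both $S$ and $S'$.

\begin{lemma}\label{L.tail}
Let $\zeta\le\tau_x$ be a stopping time, $\gamma>0$ and $K\ge1$. If
$$
\E[d(x+S(n))^\gamma,\zeta>n]\le K\qquad\text{for all }n\ge1,
$$
then $\pr(\zeta>n)\le C_\gamma Kn^{-\gamma/2}$ for all $n\ge1$, where $C_\gamma$
depends only on $\gamma$ and the law of $X$.
\end{lemma}

\begin{proof}
By Donsker's theorem there are $\delta>0$ and $n_0$ such that
$$
\pr\Bigl(\max_{l\le n}(S_1(l)-S_2(l))<\delta\sqrt n\Bigr)\le2^{-\gamma/2-1},
\qquad n\ge n_0.
$$
The left-hand side bounds $\pr(\tau_y>n)$ whenever $d(y)\le\delta\sqrt n$. Split
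according to whether $d(x+S(n))$ exceeds $\delta\sqrt n$. Markov's inequality and
the Markov property give
$$
\pr(\zeta>2n)\le K(\delta\sqrt n)^{-\gamma}+2^{-\gamma/2-1}\pr(\zeta>n),
\qquad n\ge n_0.
$$
So $b_n=n^{\gamma/2}\pr(\zeta>n)/K$ satisfies
$b_{2n}\le(2/\delta^2)^{\gamma/2}+b_n/2$ for $n\ge n_0$, and
$b_n\le n_0^{\gamma/2}$ for $n\le n_0$. This bounds $b_n$ along $n=2^jn_0$. The
remaining $n$ are covered by the monotonicity of $\pr(\zeta>n)$.
\end{proof}

On $W$ we have $d^{\,m+k-1}\le\Delta$, because $m+k-1=k(k-1)/2$. So \eqref{P.2}
and the lemma with $\zeta=\tau_x\wedge T_N$ give the bound for paths without big
jumps:
\begin{equation}\label{nojump}
\pr(\tau_x>n,T_N>n)\le C(x)N^{k-1-\alpha}n^{-(m+k-1)/2},\qquad n,N\ge1.
\end{equation}
On $W'$ we have $d^{\,m}\le\Delta$, and hence $d^{\,m}\le C+2V$ by (V1). As $V$ is
harmonic, the lemma applies to $S'$ with $\zeta=\tau'_y$ and $K=C+2V(y)$. This
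recovers a known bound (see \cite{DW12,DFZ25}):
\begin{equation}\label{unif}
\pr(\tau'_y>n)\le C\Delta_1(y)n^{-m/2},\qquad y\in W',\ n\ge1.
\end{equation}

Next we undo the Doob transform in (V3). The result is the convergence to the
Brownian meander in $W'$; compare \cite{DuW20}, where general cones are treated.

\begin{lemma}\label{L.meander}
For $y\in W'$ and every bounded continuous functional $f$ on the Skorokhod space,
$$
n^{m/2}\,\E[f(Z_n),\tau'_y>n]\to V(y)\,\E\left[\frac{f(D)}{\Delta(D(1))}\right].
$$
\end{lemma}

\begin{proof}
Let $\varphi:W'\to[0,1]$ be continuous with compact support in $W'$. By (V1),
$n^{m/2}/V(\sqrt nz)\to1/\Delta(z)$ uniformly on this support. Writing
$\widehat\E$ for expectation under the Doob transform, we get from (V3)
\begin{align*}
n^{m/2}\,\E[f(Z_n)\varphi(Z_n(1)),\tau'_y>n]
&=V(y)\,\widehat\E\left[\frac{n^{m/2}f(Z_n)\varphi(Z_n(1))}{V(\sqrt nZ_n(1))}\right]\\
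&\to V(y)\,\E\left[\frac{f(D)\varphi(D(1))}{\Delta(D(1))}\right].
\end{align*}
With $f=1$ and $\varphi\uparrow1$, this and (V2) show that
$\E[1/\Delta(D(1))]=\varkappa<\infty$. For general $f$, by (V2) again, inserting
$\varphi$ changes the left-hand side by at most
$\sup|f|\,\varkappa V(y)\int(1-\varphi)\,d\mu+o(1)$. Now let $\varphi\uparrow1$.
\end{proof}

It remains to study paths that begin with a big jump. With $M$ from \eqref{theta},
put
$$
Q_n(y,N)=\pr(\tau_y>n,\|S(1)\|>N),\qquad
\theta(a)=\E\left[\frac{(a\vee M)^{-\alpha}}{\Delta(D(1))}\right],\quad a>0.
$$

\begin{lemma}\label{L.jump}
For all $y\in W$, $n\ge1$ and $N>0$,
\begin{equation}\label{Q.1}
Q_n(y,N)\le Cw(y^*)N^{-\alpha}n^{-m/2}.
\end{equation}
If $y$ is fixed, $n\to\infty$ and $N/\sqrt n\to a\in(0,\infty)$, then
\begin{equation}\label{Q.2}
n^{(\alpha+m)/2}Q_n(y,N)\to\theta(a)v(y).
\end{equation}
\end{lemma}

\begin{proof}
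Let $\tau_y^{(i)}$ be the exit time of $y^{(i)}+S^{(i)}$ from $W'$. It is at least
$\tau_y$, and it is independent of the $i$-th walk. Therefore
$$
Q_n(y,N)\le\pr(|X|>N)\sum_{i=1}^k\pr(\tau^{(i)}_y>n),
$$
and \eqref{Q.1} follows from \eqref{tails}, \eqref{unif} and \eqref{minor}.

Let $A$ be the event that at least two coordinates of $S(1)$ exceed $N/2$ in
modulus. The same argument, with \eqref{unif} applied after the first step, gives
\begin{align*}
\pr(\tau_y>n,A)&\le CN^{-\alpha}n^{-m/2}\sum_{i\ne j}
\E\bigl[\Delta_1(y^{(i)}+S^{(i)}(1)),|X_j(1)|>N/2\bigr]\\
&=o(n^{-(\alpha+m)/2}),
\end{align*}
since $\Delta_1(z)\le\prod_r(1+|z_r|)^{k-2}$ on $\mathbb R^{k-1}$ and
$\E|X|^{k-2}<\infty$.

Let $N>2(y_k-y_1)$ and $\tau_y>1$. If $X_i(1)>N$ for some $i<k$, then
$X_k(1)>N/2$ and $A$ occurs. Likewise, $A$ occurs if $X_i(1)<-N$ for some $i>1$.
Hence
\begin{equation}\label{two}
Q_n(y,N)=\pr(\tau_y>n,X_k(1)>N)+\pr(\tau_y>n,X_1(1)<-N)+o(n^{-(\alpha+m)/2}).
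\end{equation}

Observe that $\{\tau_y>n\}=\{\tau^{(k)}_y>n,\ X_k(1)>M_n\}$, where
$$
M_n=\max_{1\le l\le n}\bigl(y_{k-1}+S_{k-1}(l)-y_k-(S_k(l)-X_k(1))\bigr).
$$
The pair $(\tau_y^{(k)},M_n)$ is independent of $X_k(1)$. So, with
$\overline F(t)=\pr(X>t)$,
$$
\pr(\tau_y>n,X_k(1)>N)=\E\bigl[\overline F(N\vee M_n),\tau^{(k)}_y>n\bigr].
$$
Apply Lemma~\ref{L.meander} to the first $k-1$ walks, and Donsker's theorem to the
independent walk $S_k(l)-X_k(1)$. The limits have continuous paths, so for every
bounded continuous $\psi:\mathbb R\to\mathbb R$,
$$
n^{m/2}\,\E\bigl[\psi(M_n/\sqrt n),\tau^{(k)}_y>n\bigr]
\to V(y^{(k)})\,\E\left[\frac{\psi(M)}{\Delta(D(1))}\right].
$$
By \eqref{tails}, $n^{\alpha/2}\overline F(N\vee u\sqrt n)\to p(a\vee u)^{-\alpha}$
uniformly in $u\in\mathbb R$. Consequently,
$$
n^{(\alpha+m)/2}\,\pr(\tau_y>n,X_k(1)>N)\to p\,\theta(a)V(y^{(k)}).
$$
The second term in \eqref{two} is treated in the same way, with
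$\max_{t\le1}(B(t)-D_1(t))$ in place of $M$. The map
$(z_1,\ldots,z_{k-1})\mapsto(-z_{k-1},\ldots,-z_1)$ preserves both $\Delta$ and
the law of $D$, so the limit is $q\,\theta(a)V(y^{(1)})$. This proves \eqref{Q.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have $0<v(x)\le U(x)\le CG(x)<\infty$, and the Markov property gives
$$
\E[U(x+S(1)),\tau_x>1]=U(x)-v(x)<U(x).
$$

Fix $a>0$ and put $N=a\sqrt n$ and $n'=[n/2]$. Decomposing according to the value
$l+1$ of $T_N$, we get
$$
\pr(\tau_x>n,T_N\le n')=\sum_{l=0}^{n'-1}
\E\bigl[Q_{n-l}(x+S(l),N),\,\tau_x>l,\,T_N>l\bigr].
$$
Multiply by $n^{(\alpha+m)/2}$ and let $n\to\infty$. By \eqref{Q.2}, the $l$-th
integrand converges almost surely to $\theta(a)v(x+S(l))1\{\tau_x>l\}$. By
\eqref{Q.1}, it is at most $Ca^{-\alpha}w(x^*+S(l))1\{\tau_x>l\}$. In view of
\eqref{P.1}, dominated convergence yields
$$
n^{(\alpha+m)/2}\,\pr(\tau_x>n,T_N\le n')\to\theta(a)U(x).
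$$
On the other hand, \eqref{nojump} at time $n'$ shows that, for large $n$,
$$
n^{(\alpha+m)/2}\,\pr(\tau_x>n,T_N>n')\le C(x)a^{k-1-\alpha}.
$$
Thus, for every $a>0$, all limit points of $n^{(\alpha+m)/2}\pr(\tau_x>n)$ lie in
the interval
$$
\bigl[\theta(a)U(x),\ \theta(a)U(x)+C(x)a^{k-1-\alpha}\bigr].
$$
In particular, $\theta(a)U(x)\le\theta(1)U(x)+C(x)$ for all $a$. So, as
$a\downarrow0$, the positive numbers $\theta(a)$ increase to a finite limit, which
is the constant $\theta$ in \eqref{theta}. Since $\alpha<k-1$, the intervals
shrink to the point $\theta U(x)$. This proves \eqref{main}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DFW24}
Denisov, D., FitzGerald, W. and Wachtel, V.
Ordered random walks and the Airy line ensemble.
arXiv:2411.17827, 2024.

\bibitem{DFZ25}
Denisov, D., FitzGerald, W. and Zhang, K.
Random walks in Weyl chambers.
arXiv:2510.22808, 2025.

\bibitem{DW10}
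Denisov, D. and Wachtel, V.
Conditional limit theorems for ordered random walks.
\emph{Electron. J. Probab.} 15:292--322, 2010.

\bibitem{DW12}
Denisov, D. and Wachtel, V.
Ordered random walks with heavy tails.
\emph{Electron. J. Probab.} 17, no.~4, 1--21, 2012. arXiv:1103.4529.

\bibitem{DW24}
Denisov, D. and Wachtel, V.
Random walks in cones revisited.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60(1), 2024. arXiv:2112.10244.

\bibitem{DuW20}
Duraj, J. and Wachtel, V.
Invariance principles for random walks in cones.
\emph{Stochastic Process. Appl.} 130, 2020. arXiv:1508.07966.

\bibitem{EK08}
Eichelsbacher, P. and K\"onig, W.
Ordered random walks.
\emph{Electron. J. Probab.} 13:1307--1336, 2008.

\bibitem{McC84}
McConnell, T.R.
Exit times of $N$-dimensional random walks.
\emph{Z. Wahrsch. Verw. Gebiete} 67:213--233, 1984.

\bibitem{Var99}
Varopoulos, N.Th.
Potential theory in conical domains.
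\emph{Math. Proc. Cambridge Philos. Soc.} 125:335--384, 1999.

\end{thebibliography}
\end{document}
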